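\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Clm}{\mathcal{C}l_m}
\newcommand{\scs}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\Deven}{\mathcal{D}_{2j}}
\newcommand{\Dodd}{\mathcal{D}_{2j-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{A Short Construction of the Bosonic and Fermionic Operators in Higher Spin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Walter and Ryan gave product formulas for the conformally invariant differential operators of arbitrary order on functions with values in homogeneous harmonic or monogenic polynomials, together with their fundamental solutions. We give a short proof of these results that treats even and odd orders at once. Conformal invariance is reduced to a first order anticommutator equation for the symbol. At a single point this equation becomes a two-term recursion for eigenvalues, and the eigenvalues are read off from leading coefficients. One integration by parts then gives the constant in the fundamental solution. No derivative of the higher spin kernel beyond the first is computed, and neither the classification of invariant operators nor the cases of order one and two are assumed. We also show that in even dimension $m$ these operators have fundamental solutions exactly when their order is less than $m-2$, a restriction missing from the original statements.
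\end{abstract}
{\bf Keywords:}\quad Bosonic operators, Fermionic operators, Conformal invariance, Fundamental solutions, Symbols, Spectrum generating.\\
{\bf AMS subject classification:}\quad Primary 53A30, secondary 30G35, 35E05

\section{Introduction}
The \emph{higher spin theory} of Clifford analysis studies functions on $\Rm$ whose values are $k$-homogeneous harmonic polynomials ($\Hk$) or monogenic polynomials ($\Mk$) in a second variable. Its first order conformally invariant operator is the Rarita-Schwinger operator of Bure\v{s}, Sommen, Sou\v{c}ek and Van Lancker \cite{B}. Its second order one is the higher spin Laplace operator of De Bie, Eelbode and Roels \cite{B1}; see also Erdmenger and Osborn \cite{EO}. By the classification of Slov\'ak \cite{J} and Sou\v{c}ek \cite{Vlad}, there is, up to a constant, one invariant operator of each even order for $\Hk$ and one of each odd order for $\Mk$. Ding, Walter and Ryan \cite[Theorems 3 and 4]{DWR} wrote these \emph{bosonic} and \emph{fermionic} operators as explicit products and gave their fundamental solutions. Those two theorems are the subject of this paper.

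There are two established ways to reach formulas of this kind.
\begin{enumerate}
\item Apply each factor of the product to the expected kernel, evaluated on a highest weight vector, and descend to the known operators of order one and two. This is done in \cite{DWR}. It needs a separate computation for each parity, and it starts from \cite{B,B1,J,Vlad}.
\item Diagonalize the Knapp-Stein intertwining operators of the principal series by the spectrum generating method of Branson, \'Olafsson and \O rsted \cite{BOO}. For higher spin operators on the sphere see \v{S}m\'id \cite{Sm}. In flat space, the Fourier transforms of the kernels were found for symmetric tensors by Dobrev et al.\ \cite{Do}, for differential forms by Fischmann and \O rsted \cite{FO}, and for all self-dual representations of $SO(m)$ by Arends, Bang-Jensen and Frahm \cite{ABF}.
\end{enumerate}

The proof given here has three steps. First, an operator with an equivariant homogeneous symbol $\sigma$ is conformally invariant if
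$$\sum_\beta\Big(S_{\alpha\beta}\frac{\partial\sigma}{\partial\xi_\beta}+\frac{\partial\sigma}{\partial\xi_\beta}S_{\alpha\beta}\Big)=0\quad\text{for all }\alpha,$$
where the $S_{\alpha\beta}$ are the infinitesimal rotations of the target space. Neither the order nor the conformal weight appears in this equation. Second, at $\xi=e_m$ the symbols of the bosonic and fermionic operators are diagonal, with eigenvalues proportional to $(n-t+1)(n-t+3)\cdots(n+t-1)$, where $t$ is the order. The equation then reduces to a comparison of this product at $n$ and at $n-2$. Third, invariance and Schur's Lemma give the fundamental solution up to a constant, and a divergence identity in two variables gives the constant.

The closest earlier work is \cite{ABF}, where the eigenvalues of the Fourier transformed kernel are also found from a recursion in the manner of \cite{BOO}. We do not claim this idea, or the eigenvalues, as new. Turning invariance into a differential equation for the symbol is the idea of the F-method of Kobayashi and Pevzner \cite{KP}. The use of Schur's Lemma in the third step comes from \cite{B} and is also found in \cite{DWR}. The simplification lies in the first order form of the equation, in the use of leading coefficients, and in the computation of the constant. With these we need no principal series, branching rules or analytic continuation, and half-integer spin is covered by the same lines as integer spin. The only outside facts used in the proofs are the textbook ones recalled in Section 2.

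Two points in the statements of \cite{DWR} need correction. It is asserted there that no restriction on the order is needed in even dimension $m$. We prove that for $m$ even and order at least $m-2$ the operators, whenever their formulas are defined, are conformally invariant but have no fundamental solution of any form. In all other cases the assertions of \cite{DWR} hold, except that the numerical constant printed for the bosonic fundamental solution must be replaced by the one in Theorem \ref{theoremeven}.

The paper is organized as follows. Section 2 fixes notation. Section 3 diagonalizes the symbols of the operators of order one and two. Section 4 states the anticommutator criterion and derives the two main theorems from it. The criterion is proved in Section 5.

\section{Preliminaries}
\subsection{Clifford algebra}
Let $m\geq3$, and let $\Clm(\C)$ be the complex algebra generated by the standard basis of $\Rm$ subject to $e_\alpha e_\beta+e_\beta e_\alpha=-2\delta_{\alpha\beta}$. Reversion is written $g\mapsto\tilde g$. For $x\neq0$ we put $\hat x=x/\|x\|$, and we have $x^{-1}=-x/\|x\|^2$. If $\eta$ is a unit vector, then $\eta x\eta=x-2\langle x,\eta\rangle\eta$ is the reflection of $x$ in $\eta^\perp$. Products of unit vectors form the group $Pin(m)$, and products of an even number of them form $Spin(m)$. The Dirac operator is $D_x=\sum e_\alpha\partial_{x_\alpha}$, and $D_x^2=-\Delta_x$. We write $[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$.

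The order of an operator will be an integer $t\geq1$, and we always write
$$t=2r+\nu,\qquad \nu\in\{0,1\},\qquad j=r+\nu,$$
so that $t=2j$ or $t=2j-1$. Let $G_t(x)=\|x\|^{t-m}\hat x^\nu$, and let $\omega_{m-1}$ be the area of the unit sphere. The classical formulas $D_xG_1=-\omega_{m-1}\delta$, $\Delta_xG_2=(2-m)\omega_{m-1}\delta$ and $\Delta_xG_t=(2j-2)(2r-m)G_{t-2}$ for $t\geq3$ give
\begin{equation}\label{classical}
D_x^\nu\Delta_x^rG_t=\kappa_t\delta,\qquad \kappa_t=(-1)^\nu\,2^{j-1}(j-1)!\,\omega_{m-1}\prod_{s=1}^{r}(2s-m).
\end{equation}

We use two facts about homogeneous distributions on $\Rm$ \cite[Theorems 2.3.4 and 7.1.18]{H}. One that is supported at the origin vanishes if its degree exceeds $-m$, and is a multiple of $\delta$ if its degree is $-m$. One that is smooth away from the origin is tempered, and its Fourier transform is smooth away from the origin. Our convention is $\widehat F(\xi)=\int e^{-i\langle x,\xi\rangle}F(x)\,dx$.

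\subsection{Irreducible representations of the Pin group}
Fix $k\geq0$ and an irreducible $\Clm(\C)$-module $\scs$. Let $\Hk$ be the space of complex harmonic polynomials, and $\Mk$ the space of $\scs$-valued monogenic polynomials ($D_uf=0$), homogeneous of degree $k$ in $u\in\Rm$. Put
$$N=m+2k-2,\qquad V=\Hk\ \text{ if }\nu=0,\qquad V=\Mk\ \text{ if }\nu=1.$$
The formula
$$\rho(g)f(u)=g^\nu f(\tilde gug)$$
defines an irreducible representation of $Pin(m)$ on $V$ \cite{De,G}. (For even $m$, the space $\Mk$ is the sum of two inequivalent irreducible $Spin(m)$-modules, which are exchanged by unit vectors.) We give $V$ an invariant Hermitian inner product. For a unit vector $\eta$ we have $\rho(\eta)^2=(-1)^\nu$.

The infinitesimal rotations are the skew-Hermitian operators $S_{\alpha\alpha}=0$ and
$$S_{\alpha\beta}=d\rho(\tfrac12e_\alpha e_\beta)=L_{\alpha\beta}+\tfrac\nu2e_\alpha e_\beta,\qquad L_{\alpha\beta}=u_\beta\partial_{u_\alpha}-u_\alpha\partial_{u_\beta}\qquad(\alpha\neq\beta).$$
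They satisfy $[S_{\alpha\beta},S_{\alpha\gamma}]=S_{\beta\gamma}$ for distinct $\alpha,\beta,\gamma$. On harmonic polynomials of degree $l$ in $u_1,\dots,u_n$ we have $-\sum_{\alpha<\beta\leq n}L_{\alpha\beta}^2=l(l+n-2)$. On monogenic ones we also have $-\sum_{\alpha<\beta\leq n}e_\alpha e_\beta L_{\alpha\beta}=uD_u+l=l$. Hence, on harmonic ($\nu=0$) or monogenic ($\nu=1$) polynomials of degree $l$ in $n$ variables,
\begin{equation}\label{casimir}
-\sum_{\alpha<\beta\leq n}S_{\alpha\beta}^2=l(l+n-2+\nu)+\frac{\nu\,n(n-1)}{8}.
\end{equation}

Let $Z_k(u,v)$ be the reproducing kernel of $\Hk$, or of the Clifford-valued monogenic polynomials of degree $k$. In \cite{DWR}, a fundamental solution of $A$ is a kernel $E$ with $AE(x,u,v)=\delta(x)Z_k(u,v)$. Since $Z_k$ represents the identity, and $\Clm(\C)$ is a direct sum of irreducible left modules, this amounts to an $\End(V)$-valued distribution $E$ with $AE=\delta\,\Id$, for each choice of $\scs$. We work with the latter form.

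\section{Symbols of the first and second order operators}
The Rarita-Schwinger operator on $C^\infty(\Rm,\Mk)$ is $R_k=P_kD_x$, where $P_k=1+uD_u/N$ projects the $\scs$-valued harmonic polynomials of degree $k$ onto $\Mk$. The higher spin Laplace operator on $C^\infty(\Rm,\Hk)$ is, for $N\neq2$,
$$\Dtwo=\Delta_x-\frac4N\Big(\langle u,D_x\rangle-\frac{\|u\|^2\langle D_u,D_x\rangle}{N-2}\Big)\langle D_u,D_x\rangle .$$
We use only these definitions. The \emph{symbol} of a constant coefficient operator $A$ is the $\End(V)$-valued polynomial $\sigma$ with $A=\sigma(\partial_x)$. Since $D_u(\xi f)=-2\langle\xi,D_u\rangle f$ for monogenic $f$, the symbols of $R_k$ and $\Dtwo$ are
\begin{align*}
\mathsf R(\xi)&=\xi-\frac2Nu\langle\xi,D_u\rangle,\\
\mathsf D(\xi)&=\|\xi\|^2-\frac4N\Big(\langle u,\xi\rangle-\frac{\|u\|^2\langle\xi,D_u\rangle}{N-2}\Big)\langle\xi,D_u\rangle .
\end{align*}

Call a symbol \emph{admissible of degree $t$} if it is homogeneous of degree $t$ and
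\begin{equation}\label{reflection}
\sigma(\eta\xi\eta)=(-1)^t\rho(\eta)\sigma(\xi)\rho(\eta)^{-1}\quad\text{for all unit vectors }\eta .
\end{equation}
Conjugation by $\rho(\eta)$ replaces $\xi$ by $\eta\xi\eta$ in $\langle u,\xi\rangle$ and in $\langle\xi,D_u\rangle$. When $\nu=1$, it turns multiplication by $\xi$ and by $u$ into multiplication by $-\eta\xi\eta$ and by $-u$. So $\mathsf R$, $\mathsf D$, $\|\xi\|^2$ and all homogeneous polynomial expressions in them are admissible. Applying (\ref{reflection}) to rotations and differentiating, we get
\begin{equation}\label{rotation}
\xi_\alpha\sigma_\beta-\xi_\beta\sigma_\alpha=[S_{\alpha\beta},\sigma],\qquad\text{where }\sigma_\beta=\partial\sigma/\partial\xi_\beta .
\end{equation}

An admissible symbol is determined by its value at $e_m$. To describe this value, let $W_p$ consist of the $f\in V$ of degree at most $p$ in $u_m$, with $W_{-1}=0$. For $0\leq p\leq k$ put
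$$V_p=W_p\cap W_{p-1}^\perp,\qquad n_p=N-1+\nu-2p,\qquad C=-\sum_{\alpha<\beta<m}S_{\alpha\beta}^2 .$$
Then $V=V_0\oplus\dots\oplus V_k$. Also $V_k\neq0$, since by rotation invariance some $f\in V$ has $f(e_m)\neq0$. Let $U$ be the operator equal to $(-1)^p\rho(e_m)$ on $V_p$.

\begin{lemma}\label{spectrum}
\begin{enumerate}
\item[(a)] $C$ acts on $V_p$ as a scalar $\gamma_p$, and $\gamma_p-n_p^2/4$ does not depend on $p$.
\item[(b)] $U$ preserves each $V_p$, and $U=1$ if $\nu=0$. On $V_p$,
$$\mathsf D(e_m)=\frac{n_p^2-1}{N(N-2)}\quad(\nu=0),\qquad \mathsf R(e_m)=\frac{n_p}{N}\,U\quad(\nu=1).$$
\item[(c)] For $\alpha<m$, the block of $S_{\alpha m}$ from $V_p$ to $V_{p'}$ is zero if $|p-p'|>1$. It commutes with $U$ if $|p-p'|=1$, and anticommutes with $U$ if $p=p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f\in W_p$ as $u_m^p\ell+(\text{lower powers of }u_m)$. The coefficient of $u_m^p$ in $\Delta_uf=0$, or in $D_uf=0$, shows that $\ell$ is harmonic, or monogenic, in $u_1,\dots,u_{m-1}$. Its degree is $l=k-p$. An element of $V_p$ is determined by its leading coefficient $\ell$.

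(a) The operator $C$ is Hermitian and preserves every $W_p$, hence every $V_p$. It acts on $\ell$ by (\ref{casimir}) with $n=m-1$. Finally $n_p=2l+m-3+\nu$, so $l(l+m-3+\nu)-n_p^2/4$ does not depend on $p$.

(b) The numbers $n_p$ are distinct and non-negative, so the nonzero $V_p$ are the eigenspaces of $C$. The operators $\rho(e_m)$, $\mathsf D(e_m)$ and $\mathsf R(e_m)$ commute with $S_{\alpha\beta}$ for $\alpha,\beta<m$. So they preserve $V_p$, and it suffices to see what they do to $\ell$. They multiply it, respectively, by
$$(-1)^pe_m^\nu,\qquad 1-\frac4N\Big(p-\frac{p(p-1)}{N-2}\Big)=\frac{(N-2p)(N-2p-2)}{N(N-2)},\qquad\Big(1-\frac{2p}N\Big)e_m .$$

(c) The operator $S_{\alpha m}$ raises the degree in $u_m$ by at most one, so its blocks with $p'>p+1$ vanish. It is skew-Hermitian, so those with $p'<p-1$ vanish too. It anticommutes with $\rho(e_m)$, because $e_\alpha e_m$ anticommutes with $e_m$. This gives the remaining claims.
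\end{proof}

\section{Construction and conformal invariance}
For $\tau=\pm t$, inversion acts on $V$-valued functions on $\Rm\setminus\{0\}$ by the involution
$$\I_\tau F(x)=\|x\|^{\tau-m}\rho(\hat x)F(x^{-1}).$$
An operator $A=\sigma(\partial_x)$ is \emph{conformally invariant of order $t$} if $\sigma$ is admissible of degree $t$ and
\begin{equation}\label{inversion}
A\,\I_t=\I_{-t}\,A .
\end{equation}
Constant coefficients, homogeneity, (\ref{reflection}) and (\ref{inversion}) express invariance under translations, dilations, reflections and inversion. These generate the M\"obius transformations $\varphi(x)=(ax+b)(cx+d)^{-1}$, and the factor $cx+d$ is multiplicative under composition. So, with $g=(cx+d)/\|cx+d\|$, we obtain the intertwining relation in the form used in \cite{DWR}:
$$A\big[\|cx+d\|^{t-m}\rho(\tilde g)F(\varphi(x))\big]=\pm\|cx+d\|^{-t-m}\rho(\tilde g)(AF)(\varphi(x)).$$
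The sign is $+$ for even $t$. For odd $t$ it is a constant depending on $a,b,c,d$, as it already is for $D_x$ and $\varphi(x)=-x$.

The following criterion is proved in Section 5.

\begin{proposition}\label{criterion}
Let $\sigma$ be admissible of degree $t$. Then $\sigma(\partial_x)$ is conformally invariant if
$$\Theta_\alpha:=\sum_{\beta=1}^m\{S_{\alpha\beta},\sigma_\beta\}=0\qquad\text{for }\alpha=1,\dots,m.$$
\end{proposition}

For the symbols of interest to us, the criterion is a recursion.

\begin{proposition}\label{recursion}
Let $\sigma$ be admissible of degree $t$, with $\sigma(e_m)=\mu_pU$ on $V_p$ for scalars $\mu_p$. Then $\sigma(\partial_x)$ is conformally invariant if
\begin{equation}\label{rec}
(n_p-1-t)\,\mu_p=(n_p-1+t)\,\mu_{p+1}\qquad(0\leq p<k).
\end{equation}
This holds whenever $\mu_p$ is a constant multiple of $\pi_t(n_p)$, where
$$\pi_t(n)=(n-t+1)(n-t+3)\cdots(n+t-1).$$
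\end{proposition}
\begin{proof}
The family $(\Theta_\alpha)$ is homogeneous in $\xi$ and transforms as a vector under rotations, so we need only check that it vanishes at $e_m$. At this point, homogeneity and (\ref{rotation}) give
$$\sigma_m=t\sigma,\qquad\sigma_\beta=[S_{m\beta},\sigma],\qquad[S_{\alpha\beta},\sigma]=0\qquad(\alpha,\beta<m).$$
Hence $\Theta_m=[\sum_{\beta<m}S_{m\beta}^2,\sigma]$. This is zero, since $\sum_{\beta<m}S_{m\beta}^2$ differs from $C$ by a scalar, by (\ref{casimir}) with $n=m$.

For $\alpha<m$, the commutation relations give $[C,S_{\alpha m}]=\sum_{\beta<m}\{S_{\alpha\beta},S_{m\beta}\}$. Therefore
$$\Theta_\alpha=t\{S_{\alpha m},\sigma\}+\sum_{\beta<m}\{S_{\alpha\beta},[S_{m\beta},\sigma]\}=t\{S_{\alpha m},\sigma\}+\big[[C,S_{\alpha m}],\sigma\big].$$
Let $X$ be the block of $S_{\alpha m}$ from $V_p$ to $V_{p'}$. By Lemma \ref{spectrum}, the corresponding block of $\Theta_\alpha$ is zero unless $|p-p'|=1$, in which case it is
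$$\big(t(\mu_p+\mu_{p'})-(\gamma_p-\gamma_{p'})(\mu_p-\mu_{p'})\big)\,UX .$$
The scalar factor is symmetric in $p$ and $p'$. Since $\gamma_p-\gamma_{p+1}=n_p-1$, it vanishes by (\ref{rec}). Now Proposition \ref{criterion} applies.

The last claim is the identity $(n-1-t)\pi_t(n)=(n-1+t)\pi_t(n-2)$, whose two sides are the same product of $t+1$ factors.
\end{proof}

\subsection{Convolution type operators}
Consider the locally integrable $\End(V)$-valued kernel
$$K_t(x)=\|x\|^{t-m}\rho(\hat x),\qquad\text{that is,}\qquad K_t(x)f(u)=G_t(x)f\Big(\frac{xux}{\|x\|^2}\Big).$$

\begin{proposition}\label{kernel}
Let $A=\sigma(\partial_x)$, where $\sigma$ is admissible of degree $t$ and $\sigma(e_m)=\mu_pU$ on $V_p$, with $\mu_p=h\,\pi_t(n_p)$ for a constant $h\neq0$.
\begin{enumerate}
\item[(a)] If $m$ is odd or $t<m-2$, then
$$AK_t=\chi\,\delta\,\Id,\qquad\chi=\mu_0\,\kappa_t\,\frac{m-2-2r}{N-2r}\neq0,$$
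and every conformally invariant operator of order $t$ is a multiple of $A$.
\item[(b)] If $m$ is even and $t\geq m-2$, then $A$ has no fundamental solution.
\end{enumerate}
\end{proposition}
\begin{proof}
All factors of the products $\pi_t(n_p)$ have the parity of $m$. The smallest of them is the first factor of $\pi_t(n_k)$, namely $m-2-2r$. So every $\mu_p$ is nonzero in case (a), while $\mu_k=0$ in case (b).

(b) Here $\det\sigma$ vanishes at $e_m$, and hence identically. So $\Lambda\sigma=0$ for some nonzero row $\Lambda(\xi)$ of polynomials. If $AE=\delta\,\Id$, then $\Lambda(\partial_x)\delta=\Lambda(\partial_x)AE=0$, which is false.

(a) The operator $A$ is conformally invariant by Proposition \ref{recursion}. For a constant function $f$ we have $K_tf=\I_tf$, so $AK_tf=\I_{-t}Af=0$ away from the origin. As $AK_t$ is homogeneous of degree $-m$, it equals $\chi\delta$ for some $\chi\in\End(V)$. Thus
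\begin{equation}\label{product}
i^t\sigma(\xi)\widehat{K_t}(\xi)=\chi\qquad(\xi\neq0).
\end{equation}
The kernel $K_t$ obeys the rule (\ref{reflection}), and so does $\widehat{K_t}$. Hence $\chi$ commutes with every $\rho(\eta)$, and it is a scalar by Schur's Lemma.

To compute $\chi$, take $\phi(u)=(u_1+iu_2)^k\psi\in V_0$. Here $\psi=1$ if $\nu=0$, and $\psi$ is a nonzero spinor killed by the nilpotent element $e_1+ie_2$ if $\nu=1$. On $V_0$ we have $\sigma(e_m)=\mu_0e_m^\nu$. Since $\sigma(e_m)$ is invertible, (\ref{product}) gives
\begin{equation}\label{top}
i^te_m^\nu\,\widehat{K_t}(e_m)\phi=(\chi/\mu_0)\,\phi .
\end{equation}
We evaluate these polynomials in $u$ at $\zeta=(e_1-ie_2)/2$. We have $\phi(\zeta)=\psi$, and from $\hat x\zeta\hat x=\zeta-(\hat x_1-i\hat x_2)\hat x$ we get
$$(K_t(x)\phi)(\zeta)=q^kG_t(x)\psi,\qquad q=1-\hat x_1^2-\hat x_2^2 .$$
For $l\geq0$ put
$$g_l=q^l\|x\|^{2r-m}x_m^\nu=\|x\|^{2r-m-2l}(x_3^2+\dots+x_m^2)^l\,x_m^\nu .$$
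Then $q^lG_t$ equals $g_le_m^\nu$ plus terms that are odd in some $x_\alpha$ with $\alpha<m$. The Fourier transforms of those terms vanish at $e_m$. So (\ref{top}) and (\ref{classical}) say, respectively, that
$$\chi/\mu_0=(-1)^\nu i^t\,\widehat{g_k}(e_m),\qquad\kappa_t=(-1)^\nu i^t\,\widehat{g_0}(e_m).$$
Now
$$\partial_{x_1}(x_1g_l)+\partial_{x_2}(x_2g_l)=(m+2l-2r)\,g_{l+1}-(m+2l-2-2r)\,g_l .$$
This also holds in the sense of distributions, as both sides are homogeneous of degree $t-m>-m$. The Fourier transform of the left side vanishes at $e_m$. Hence $(m+2l-2-2r)\,\widehat{g_l}(e_m)$ does not depend on $l$. Comparing $l=k$ with $l=0$ gives the formula for $\chi$, none of whose factors vanishes in case (a).

Finally, the derivation of (\ref{product}) with a scalar right side applies to every conformally invariant operator of order $t$. Since $\chi\neq0$, the matrix $\widehat{K_t}(\xi)$ is invertible. So the symbol of any such operator is a multiple of $\sigma$.
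\end{proof}

\subsection{Bosonic operators: even order, integer spin}
Here is the first main theorem. Recall that $N=m+2k-2$ and that $\kappa_t$ is given by (\ref{classical}).

\begin{theorem}\label{theoremeven}
Let $j\geq1$ and $N\neq2$. The operator
$$\Deven=\Dtwo\prod_{s=2}^{j}\Big(\Dtwo-\frac{2s(2s-2)}{N(N-2)}\Delta_x\Big)$$
on $C^\infty(\Rm,\Hk)$ is conformally invariant. If $m$ is odd or $2j<m-2$, it is the only conformally invariant operator of order $2j$ up to a constant, and it has the fundamental solution
$$a_{2j}\|x\|^{2j-m}Z_k\Big(\frac{xux}{\|x\|^2},v\Big),$$
where
$$a_{2j}=\frac{N-2j}{(m-2-2j)\,\kappa_{2j}}\prod_{s=2}^j\frac{N(N-2)}{(N-2s)(N+2s-2)}\neq0 .$$
In the remaining cases it has no fundamental solution.
\end{theorem}
\begin{proof}
The symbol is admissible. By Lemma \ref{spectrum}(b), its value at $e_m$ acts on $V_p$ as
$$\mu_p=\prod_{s=1}^j\frac{n_p^2-1-2s(2s-2)}{N(N-2)}=\prod_{s=1}^j\frac{n_p^2-(2s-1)^2}{N(N-2)}=\frac{\pi_{2j}(n_p)}{N^j(N-2)^j}.$$
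Apply Propositions \ref{recursion} and \ref{kernel}, with $r=j$, $n_0=N-1$ and $a_{2j}=1/\chi$.
\end{proof}

For $j=1$ this recovers the constant of \cite{B1}. For $j>1$ it differs from the constant printed in the arXiv version of \cite{DWR}. As a check, take $m=5$ and $k=0$. Then $\mathcal D_4=-\frac53\Delta_x^2$ and $\Delta_x^2\|x\|^{-1}=16\pi^2\delta$, so $a_4=-3/(80\pi^2)$, as in the theorem. The formula of \cite{DWR} gives $1/(64\pi^2)$. The need for a restriction on the order can also be seen directly. For $m=6$ and $k=1$, the operator $\mathcal D_4=\frac23\Dtwo(\Delta_x-\mathrm{grad}\,\mathrm{div})$ acts on vector fields and annihilates every gradient.

\subsection{Fermionic operators: odd order, half-integer spin}
Let $T_k=P_kD_x$ and $T_k^*=(1-P_k)D_x$ be the twistor and dual twistor operators. On $\Mk$-valued functions,
\begin{equation}\label{twistor}
R_k^2+T_kT_k^*=P_kD_x^2=-\Delta_x .
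\end{equation}
Here is the second main theorem.

\begin{theorem}\label{theoremodd}
Let $j\geq1$, and suppose that the denominators below are nonzero. The operator
$$\Dodd=R_k\prod_{s=1}^{j-1}\Big(-R_k^2+\frac{4s^2\,T_kT_k^*}{(N-2s)(N+2s)}\Big)$$
on $C^\infty(\Rm,\Mk)$ is conformally invariant. If $m$ is odd or $2j-1<m-2$, it is the only conformally invariant operator of order $2j-1$ up to a constant, and it has the fundamental solution
$$\lambda_{2j-1}\frac{x}{\|x\|^{m-2j+2}}Z_k\Big(\frac{xux}{\|x\|^2},v\Big),\qquad\lambda_{2j-1}=\frac{m+2k-2j}{(m-2j)\,\kappa_{2j-1}}\neq0 .$$
In the remaining cases it has no fundamental solution.
\end{theorem}
\begin{proof}
By (\ref{twistor}), the $s$-th factor of the product is $-(N^2R_k^2+4s^2\Delta_x)/(N^2-4s^2)$, so the symbol is admissible. By Lemma \ref{spectrum}(b) and $U^2=-1$, its value at $e_m$ acts on $V_p$ as $\mu_pU$, where
$$\mu_p=\frac{n_p}{N}\prod_{s=1}^{j-1}\frac{n_p^2-4s^2}{N^2-4s^2}=\frac{\pi_{2j-1}(n_p)}{\pi_{2j-1}(N)}.$$
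Apply Propositions \ref{recursion} and \ref{kernel}, with $r=j-1$, $\mu_0=1$ and $\lambda_{2j-1}=1/\chi$.
\end{proof}

We close with the even dimensional orders $t\geq m-2$. If $t<N$, then $\mu_0\neq0$. The operator of Theorem \ref{theoremeven} or \ref{theoremodd} is then nonzero, so it is the one singled out by the classification \cite{J,Vlad}. Uniqueness for these orders is quoted, as it is in \cite{DWR}, and is not reproved here.

If $t\geq N$, the product formulas break down: $\Deven=0$ because all $\pi_t(n_p)$ vanish, and $\Dodd$ has a zero denominator. Proposition \ref{recursion} still provides a nonzero invariant operator of order $t$. For $k=0$ take $D_x^\nu\Delta_x^r$. For $k\geq1$, solve (\ref{rec}) with $\mu_0=1$. Since $r\geq k$, interpolation at the $k+1$ distinct eigenvalues in Lemma \ref{spectrum}(b) gives a homogeneous polynomial $H$ of degree $r$ such that the symbol of $H(\Dtwo,\Delta_x)$, or of $R_kH(R_k^2,\Delta_x)$, equals $\mu_pU$ on $V_p$ at $e_m$.

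\section{Proof of the anticommutator criterion}
It remains to prove Proposition \ref{criterion}. Let $A=\sigma(\partial_x)$, $\partial_\alpha=\partial_{x_\alpha}$ and $\E=\sum x_\alpha\partial_\alpha$. The infinitesimal special conformal transformations are
$$Q_\alpha^\tau=\|x\|^2\partial_\alpha-x_\alpha(2\E+m-\tau)+2\sum_\beta x_\beta S_{\alpha\beta}.$$
They satisfy
\begin{equation}\label{QI}
Q_\alpha^\tau\,\I_\tau=-\I_\tau\,\partial_\alpha .
\end{equation}
Indeed, the vector field $Y=\|x\|^2\partial_\alpha-2x_\alpha\E$ has
$$Yx^{-1}=-e_\alpha,\qquad Y\|x\|^{\tau-m}=(m-\tau)x_\alpha\|x\|^{\tau-m},\qquad Y\hat x=-\sum_{\beta\neq\alpha}x_\beta e_\alpha e_\beta\,\hat x .$$
The last formula gives $Y\rho(\hat x)=-2\sum_\beta x_\beta S_{\alpha\beta}\,\rho(\hat x)$, and (\ref{QI}) follows from the product rule.

\begin{lemma}\label{commutator}
If $\sigma$ is admissible of degree $t$, then $AQ_\alpha^t-Q_\alpha^{-t}A=\Theta_\alpha(\partial_x)$.
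\end{lemma}
\begin{proof}
We have
$$[\partial_\beta,Q_\alpha^\tau]=2(x_\beta\partial_\alpha-x_\alpha\partial_\beta+S_{\alpha\beta})-\delta_{\alpha\beta}(2\E+m-\tau).$$
The first term commutes with $A$ by (\ref{rotation}), and $A(2\E+m-t)=(2\E+m+t)A$ by homogeneity. So $AQ_\alpha^t-Q_\alpha^{-t}A$ commutes with every $\partial_\beta$, that is, it has constant coefficients.

To find its symbol, apply it to $e^{\langle x,\xi\rangle}$ and set $x=0$. The coefficients of $Q_\alpha^{-t}$ vanish there. Also $A$ sends $w(x)e^{\langle x,\xi\rangle}$, for a scalar polynomial $w$, to a function whose value at $0$ is $w(\partial_\xi)\sigma(\xi)$. Using $\sum_\beta\xi_\beta\,\partial\sigma_\alpha/\partial\xi_\beta=(t-1)\sigma_\alpha$, we find the symbol
$$\xi_\alpha\Delta_\xi\sigma-(m+t-2)\sigma_\alpha+2\sum_\beta\sigma_\beta S_{\alpha\beta}.$$
On the other hand, differentiating (\ref{rotation}) in $\xi_\beta$ and summing over $\beta$ gives
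$$\xi_\alpha\Delta_\xi\sigma-(m+t-2)\sigma_\alpha=\sum_\beta[S_{\alpha\beta},\sigma_\beta].$$
So the symbol is $\Theta_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $P=\I_{-t}A\,\I_t$, which is a differential operator on $\Rm\setminus\{0\}$. By (\ref{QI}) and Lemma \ref{commutator}, it commutes with every $\partial_\alpha$, so it has constant coefficients. It lowers the degree of homogeneous functions by $t$, so all its terms have order $t$.

Now compare the terms of order $t$ in $A\,\I_t=\I_{-t}P$ at a unit vector $\eta$. The differential of $x\mapsto x^{-1}$ at $\eta$ is the symmetric map $\xi\mapsto-\eta\xi\eta$. Hence the symbol $\sigma^P$ of $P$ satisfies
$$\rho(\eta)\sigma^P(\xi)=\sigma(-\eta\xi\eta)\rho(\eta)=\rho(\eta)\sigma(\xi),$$
by homogeneity and (\ref{reflection}). So $P=A$, which is (\ref{inversion}).
\end{proof}

This completes the proofs of Theorems \ref{theoremeven} and \ref{theoremodd}.

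\end{document}
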